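\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[top=1.2in,bottom=1.2in,left=1.2in,right=1.2in]{geometry}

\newcommand{\inv}{^{-1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathbb{H}}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\td}{td}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title{Solvable Baumslag-Solitar Lattices by an Index Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_n$ be the group of orientation-preserving isometries of the model space of $\BS(1,n)$. We give a short, elementary proof of Caplinger's classification of the lattices in $G_n$ and of their embeddings. A count of indices determines the vertex stabilizers along an axis in the tree, and one formula then conjugates the lattice to a standard one. The argument needs no covolume formula, no quasi-isometric rigidity and no $n$-adic numbers.
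\end{abstract}

\maketitle

\section{Introduction}

Fix $n \geq 2$. The group $\BS(1,n) = \langle a,b \mid bab\inv = a^n\rangle$ acts properly and cocompactly on a space $X_n$ made of horizontal strips of the hyperbolic plane. The strips are glued in the pattern of the oriented tree $T = T_{1,n}$, in which each vertex has one parent and $n$ children. Caplinger \cite{Cap} classified the lattices in
$$G_n = \Isom^+(X_n),$$
and this paper gives a simpler proof of his classification.

An element of $G_n$ is determined by its actions on $T$ and on the horizontal coordinate line $\R$. The vertices of $T$ can be taken to be the cosets $x + n^k\Z$ in $\Z[1/n]$. Let $b$ act as multiplication by $n$ on both $T$ and $\R$. For a real number $s \neq 0$, let $a_s$ add $1$ on $T$ and add $s$ on $\R$. For $l \geq 1$, the group
$$\Gamma_{s,l} = \langle a_s, b^l\rangle \subset G_n$$
is a uniform lattice isomorphic to $\BS(1,n^l)$. We call these lattices \emph{standard}.

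\begin{theorem}[\textbf{Structure of lattices}, Caplinger]
\label{thm:Structure}
Every lattice in $G_n$ is conjugate to some $\Gamma_{s,l}$. In particular, it is uniform and isomorphic to $\BS(1,n^l)$ for some $l \geq 1$.
\end{theorem}

\subsection*{The index count.} Suppose an element $t$ of a lattice moves a line $(w_k)_{k \in \Z}$ in $T$ upward by $l$ steps. The stabilizer of $w_k$ in the lattice acts on $\R$ through an infinite cyclic group of translations $D_k$. Since $w_k$ has $n$ children, $[D_k:D_{k+1}] \leq n$. Since $t$ stretches $\R$ by $n^l$, we have $[D_k:D_{k+l}] = n^l$. So every index $[D_k:D_{k+1}]$ equals $n$, and $D_k = sn^k\Z$ for some $s$. This lets us label the vertices of $T$ by the cosets $x+n^k\Z$ in such a way that the lattice acts by the standard formulas. The labeling is the conjugating element.

\subsection*{Lattice embeddings.} Write $a = a_1$, and identify $\BS(1,n^l)$ with $\langle a, b^l\rangle$. Consider the following condition on a positive integer $m$:
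$$(\ast) \qquad m \text{ divides a power of } n, \text{ but is not a multiple of } n.$$
For such $m$ and for $s \neq 0$, the assignment $a \mapsto a_s^m$, $b^l \mapsto b^l$ defines a lattice embedding $\phi_{s,m}:\BS(1,n^l) \to G_n$.

\begin{theorem}[\textbf{Classification of embeddings}, Caplinger]
\label{thm:Classification}
Every lattice embedding $\BS(1,n^l) \to G_n$ is conjugate in $G_n$ to $\phi_{s,m}$ for exactly one pair $(s,m)$ with $s \in \R\setminus\{0\}$ and $m$ satisfying $(\ast)$.
\end{theorem}

Our proof applies to every injective homomorphism with discrete image.

\subsection*{Rigidity.} To pass from conjugacy to equivalence under automorphisms, one needs the group of topological automorphisms of $G_n$. The group $G_n$ is normal in $N_n = \Aff(\R)\times\Aut(T)$.

\begin{theorem}[\textbf{Automorphisms}]
\label{thm:Automorphism}
Conjugation gives an isomorphism of topological groups $N_n \to \Aut(G_n)$, and $\Out(G_n) \cong \R^\ast$.
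\end{theorem}

This corrects \cite[Theorem 3]{Cap}, which has $\R^\ast\times\Aut(T)$ in place of $N_n$ and so omits conjugation by translations of $\R$. The two groups are not isomorphic, since $N_n$ has trivial center. The correction affects neither $\Out(G_n)$ nor the following consequences.

\begin{corollary}[\textbf{Rigidity}, Caplinger]
\label{cor:Rigidity}
Let $m$ and $m'$ satisfy $(\ast)$.
\begin{enumerate}
\item If $\psi$ is conjugate to $\phi_{s,m}$, then $\rho\circ\psi = \phi_{1,m}$ for some $\rho \in \Aut(G_n)$.
\item If $\rho\circ\phi_{1,m} = \phi_{1,m'}$ for some $\rho\in\Aut(G_n)$, then $m = m'$. Thus for $m \neq 1$, the automorphism $a \mapsto a^m$, $b^l \mapsto b^l$ of $\BS(1,n^l)$ has no extension to $G_n$.
\item Any two isomorphic lattices in $G_n$ lie in the same $\Aut(G_n)$-orbit.
\end{enumerate}
\end{corollary}

\subsection*{Overview.} Section \ref{sec:PrevWork} compares the argument with earlier ones, and Section \ref{sec:Prelim} sets up coordinates. The heart of the paper is Proposition \ref{prop:Main}, which yields Theorem \ref{thm:Structure} in Section \ref{sec:Structure} and Theorem \ref{thm:Classification} in Section \ref{sec:Embeddings}. Section \ref{sec:Aut} proves Theorem \ref{thm:Automorphism} and Corollary \ref{cor:Rigidity}, and is not needed for the classification. No result of \cite{Cap} is assumed. We do not revisit the complementary results there on non-linearity and on orientation-reversing isometries.

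\section{Previous work}
\label{sec:PrevWork}

\subsection*{The model space.} Farb and Mosher \cite{FM1,FM2} introduced $X_n$ in their work on the quasi-isometric rigidity of $\BS(1,n)$. Our coordinates on $T$ are their $n$-adic ones, restricted to $\Z[1/n]$. The isometry group of $X_n$ was determined in \cite{FM2} and by Bendikov, Saloff-Coste, Salvatori and Woess \cite[Section 2]{BSSW}.

\subsection*{Caplinger's proof.} The only earlier proof of Theorems \ref{thm:Structure} and \ref{thm:Classification} that we know is the one in \cite[Sections 4 and 5]{Cap}. It derives a covolume formula in order to find a hyperbolic element, and then proves that lattices are cocompact and torsion free. The isomorphism type comes from the rigidity theorem of \cite{FM2}. An embedding is then normalized in stages, using a description of the elements conjugating one hyperbolic tree automorphism to another, and a centralizer computation in the $n$-adic integers.

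We build the conjugating element first. Cocompactness, torsion-freeness and the isomorphism type are then inherited from $\Gamma_{s,l}$, and the tools just listed are not needed.

Several of our ingredients come from \cite{Cap}. These are the translation distance, its behavior on vertex stabilizers of discrete groups, and the idea that its rescaling by a hyperbolic element forces large orbits in $T$. Steps 1 and 2 of Proposition \ref{prop:Main} are counterparts of Lemmas 4.4 and 4.3 there. Step 3 is a global form of an orbit-matching map that is used there on a subtree. The saving comes from studying the whole chain of stabilizers along an axis. The powers of a single elliptic element are controlled only above some unknown vertex, whereas the chain can be computed exactly at every height. Section \ref{sec:Aut} follows the strategy of \cite[Section 6]{Cap}, with extra care for translations and for $n=2$.

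\subsection*{Other horocyclic products.} Recovering a tree from the cosets of its stabilizers is basic to Bass-Serre theory \cite{Serre}. Cornulier, Fisher and Kashyap \cite{CFK} use the stabilizers along an axis, and the associated coset tree, to describe the closed cocompact groups of isometries of Diestel-Leader graphs. Caplinger and Levitin \cite{CL} obtain ascending HNN decompositions for groups acting geometrically on a much larger class of horocyclic products. Both papers assume cocompactness. For lattices in amenable groups this is not automatic: Bader, Caprace, Gelander and Mozes \cite{BCGM} exhibit a non-uniform lattice in a metabelian group.

\section{The group $G_n$ and its standard lattices}
\label{sec:Prelim}

\subsection*{The tree.} Put $R = \Z[1/n]$. The vertices of $T$ of \emph{height} $k \in \Z$ are the cosets $x+n^k\Z$ with $x \in R$. An edge runs upward from each such coset to each of its \emph{children}, the $n$ cosets of height $k+1$ that it contains. Each vertex has one parent, and any two descending rays merge because $R = \bigcup_k n^k\Z$. So $T$ is a tree. We write $h(v)$ for the height of $v$ and $\up(v)$ for the set of vertices contained in $v$, and we let $v_0$ be the vertex $\Z$.

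Let $\Aut(T)$ be the group of automorphisms of $T$ that preserve the direction of edges. It is totally disconnected, and the stabilizer $K_v$ of a vertex $v$ is compact and open. Each $g \in \Aut(T)$ adds the same integer $h(g)$ to all heights.

\subsection*{Isometries of $X_n$.} Extend $h$ linearly over the edges of $T$. Then
$$X_n = \{((x,y),w) \in \Ha^2\times T \mid y = n^{h(w)}\},$$
with lengths of paths measured in the upper half plane $\Ha^2$. Let $\Aff(\R)$ be the group of maps $x \mapsto rx+p$ with \emph{slope} $r \neq 0$, and recall that $N_n = \Aff(\R)\times\Aut(T)$.

\begin{proposition}[\cite{FM2,BSSW}]
\label{prop:Isom}
As a topological group, $G_n$ is the subgroup of $N_n$ consisting of the pairs $(f,g)$ in which $f$ has slope $n^{h(g)}$. Such a pair acts by $((x,y),w) \mapsto ((f(x),n^{h(g)}y),gw)$.
\end{proposition}

We recall why there are no other isometries. An isometry permutes the branching lines, which lie over the vertices of $T$, and hence the strips, which lie over the edges. On each strip it agrees with an isometry $(x,y)\mapsto(\pm n^jx+p,n^jy)$ of $\Ha^2$. Adjacent strips give the same map, so all strips do. \emph{Orientation-preserving} means that the sign is $+$.

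From now on we use only the actions of $G_n$ and $N_n$ on $\R$ and $T$.

\subsection*{Elliptic and hyperbolic elements.} An element $g \in G_n$ is \emph{elliptic} if $h(g) = 0$, and \emph{hyperbolic} otherwise. An elliptic element $\lambda$ acts on $\R$ by adding a number $\td(\lambda)$, its \emph{translation distance}. The map $\td$ is a homomorphism on $\ker h$, and
\begin{equation}
\label{eq:Scale}
\td(g\lambda g\inv) = r\cdot\td(\lambda) \qquad \text{if } g \in N_n \text{ has slope } r.
\end{equation}
We will use two simple facts.

\begin{enumerate}
\item[(A)] \emph{An elliptic element fixes all sufficiently low vertices of any descending ray. An element $t$ with $h(t) = l>0$ has an axis: a line $(w_k)_{k\in\Z}$ with $h(w_k) = k$ and $tw_k = w_{k+l}$.} Indeed, a descending ray merges with its image under any $g\in G_n$, so $g$ shifts a tail $P$ of the ray by $h(g)$. For $g = t$, the axis is $\bigcup_{j \geq 0} t^jP$.
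\item[(B)] \emph{If $\Gamma\subset G_n$ is discrete, then the restriction of $\td$ to a vertex stabilizer $\Gamma_v$ has finite kernel and discrete image.} Indeed, the stabilizer of $v$ in $G_n$ is $\R\times K_v$, with $\td$ the first projection, and each compact set $[-C,C]\times K_v$ contains only finitely many elements of $\Gamma$.
\end{enumerate}

\subsection*{The standard lattices.} For $x \in R$, let $a_s^x \in G_n$ add $x$ on $T$ and add $sx$ on $\R$. Then $ba_s^xb\inv = a_s^{nx}$. Since $R = \Z[1/n^l]$, it follows that
$$\Gamma_{s,l} = \{a_s^xb^{lj} \mid x\in R,\ j\in\Z\} \cong \Z[1/n^l]\rtimes_{n^l}\Z \cong \BS(1,n^l).$$
The stabilizer of a vertex $v$ in this group is $\{a_s^x \mid x \in n^{h(v)}\Z\}$, so
\begin{equation}
\label{eq:StandardStab}
\td\big((\Gamma_{s,l})_v\big) = sn^{h(v)}\Z.
\end{equation}
The group $\Gamma_{s,1}$ is transitive on vertices, and it meets the open subgroup $\R\times K_{v_0}$ in $\langle a_s\rangle$, which is discrete and cocompact there. Hence $\Gamma_{s,1}$ is discrete and cocompact in $G_n$, that is, a uniform lattice. So is its index $l$ subgroup $\Gamma_{s,l}$.

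\section{Every lattice in $G_n$ is conjugate to a standard one}
\label{sec:Structure}

Finite covolume is used only in the following lemma, whose proof is a standard argument.

\begin{lemma}
\label{lem:Nondegenerate}
If $\Gamma\subset G_n$ is a lattice, then $h(\Gamma)\neq 0$ and $\td(\Gamma_{v_0})\neq 0$.
\end{lemma}

\begin{proof}
Let $\mu$ be the invariant probability measure on $G_n/\Gamma$. If $h(\Gamma) = 0$, then $h$ descends to $G_n/\Gamma$ and pushes $\mu$ forward to a translation-invariant probability measure on $\Z$. There is no such measure.

The subgroup $H = \R\times K_{v_0}$ is open, so its orbit $H/\Gamma_{v_0}\subset G_n/\Gamma$ is open and has positive measure. If $\td(\Gamma_{v_0}) = 0$, then $\td$ descends to this orbit and gives a finite, nonzero, translation-invariant measure on $\R$. This is again impossible.
\end{proof}

\begin{proposition}
\label{prop:Main}
Let $\Gamma\subset G_n$ be discrete, and let $\Lambda = \Gamma\cap\ker h$. Suppose that $\td(\Lambda)\neq 0$ and that $h(\Gamma) = l\Z$ with $l\geq 1$. Choose $t\in\Gamma$ with $h(t) = l$. Then there are $g\in G_n$ and $s \neq 0$ such that $\td(\Lambda) = sR$ and
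\begin{equation}
\label{eq:Conjugate}
g\inv tg = b^l, \qquad g\inv\lambda g = a_s^{\td(\lambda)/s} \quad\text{for all } \lambda\in\Lambda.
\end{equation}
The sign of $s$ may be prescribed.
\end{proposition}

\begin{proof}
Let $(w_k)$ be the axis of $t$ given by (A), and let $\Lambda_k$ be the stabilizer of $w_k$ in $\Gamma$. Then
$$\Lambda_{k+1}\subset\Lambda_k, \qquad [\Lambda_k:\Lambda_{k+1}]\leq n, \qquad t\Lambda_kt\inv = \Lambda_{k+l}, \qquad \bigcup_k\Lambda_k = \Lambda.$$
The first two statements hold because $w_{k+1}$ is one of the $n$ children of $w_k$, and the last holds by (A).

\medskip
\noindent\textbf{Step 1: every $\Lambda_k$ contains the kernel of $\td:\Lambda\to\R$.} Call this kernel $F$. The groups $F\cap\Lambda_k$ are finite by (B), and they decrease with $k$. Their orders are periodic in $k$, since $t$ conjugates $F\cap\Lambda_k$ to $F\cap\Lambda_{k+l}$. So they are all equal, and hence equal to their union $F$.

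\medskip
\noindent\textbf{Step 2: the index count.} The groups $D_k = \td(\Lambda_k)$ decrease with $k$, and $D_{k+l} = n^lD_k$ by \eqref{eq:Scale}. One of them is nonzero, so all of them are. By (B) they are infinite cyclic. Therefore
$$n^l = [D_k:D_{k+l}] = \prod_{i=k}^{k+l-1}[D_i:D_{i+1}].$$
Each of the $l$ factors is at most $n$, so each equals $n$. Let $s$ be either generator of $D_0$. Then $D_k = sn^k\Z$ for all $k \in \Z$, and $\xi = \td/s$ is a homomorphism from $\Lambda$ onto $R$. By Step 1, $\Lambda_k = \xi\inv(n^k\Z)$. In other words, for $\lambda,\lambda'\in\Lambda$,
\begin{equation}
\label{eq:Cosets}
\lambda w_k = \lambda'w_k \quad\Longleftrightarrow\quad \xi(\lambda)+n^k\Z = \xi(\lambda')+n^k\Z.
\end{equation}

\medskip
\noindent\textbf{Step 3: the conjugating element.} Define $g$ on the vertices of $T$ by
$$g\big(\xi(\lambda)+n^k\Z\big) = \lambda w_k \qquad (\lambda\in\Lambda,\ k\in\Z).$$
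This map preserves heights, and it is well defined and injective by \eqref{eq:Cosets}. It sends edges to edges, since $\lambda w_{k+1}$ is a child of $\lambda w_k$. Every vertex has exactly $n+1$ neighbors, so $g$ maps the neighbors of any vertex $v$ onto those of $gv$. As $T$ is connected, $g$ is an automorphism of $T$.

Let $g$ act on $\R$ as the translation taking $0$ to the fixed point of $t$. Then $g\in G_n$, and \eqref{eq:Conjugate} holds on $\R$. It also holds on $T$: for $v = \xi(\lambda')+n^k\Z$ and $\lambda\in\Lambda$, we have
\begin{align*}
g\,a_s^{\xi(\lambda)}v &= g\big(\xi(\lambda\lambda')+n^k\Z\big) = \lambda\lambda'w_k = \lambda\,gv,\\
g\,b^lv &= g\big(\xi(t\lambda't\inv)+n^{k+l}\Z\big) = t\lambda't\inv w_{k+l} = t\,gv. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Structure}]
By Lemma \ref{lem:Nondegenerate}, Proposition \ref{prop:Main} applies to any lattice $\Gamma$. Since $\Gamma$ is generated by $\Lambda$ and $t$, it gives $g\inv\Gamma g = \Gamma_{s,l}$.
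\end{proof}

\section{Embeddings of $\BS(1,n^l)$ up to conjugacy}
\label{sec:Embeddings}

We now prove Theorem \ref{thm:Classification}. The positive units of $R$ are the products of integer powers of the primes dividing $n$. Each such unit $u$ can be written uniquely as
\begin{equation}
\label{eq:Units}
u = n^jm \qquad\text{with } j\in\Z \text{ and } m \text{ satisfying } (\ast),
\end{equation}
namely by taking $j$ to be the largest integer with $n^{-j}u\in\Z$. Conversely, any $m$ satisfying $(\ast)$ is a unit, so $\phi_{s,m}$ is an isomorphism onto $\Gamma_{s,l}$.

\subsection*{Step 1: existence of $(s,m)$.} Let $\psi:\BS(1,n^l)\to G_n$ be injective with discrete image $\Gamma$. Put $c = \psi(a)$ and $t = \psi(b^l)$, so that $tct\inv = c^{n^l}$. Applying $h$ to this relation shows that $c$ is elliptic. Since $c$ has infinite order, (A) and (B) give $\td(c)\neq 0$. Applying $\td$ to the relation now gives $h(t) = l$. Thus $h(\Gamma) = l\Z$, and $\Lambda = \Gamma \cap \ker h$ is generated by the conjugates $t^ict^{-i}$. Hence $\td(\Lambda) = \td(c)R$.

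Apply Proposition \ref{prop:Main}, with $s$ of the same sign as $\td(c)$. Since $sR = \td(c)R$, the number $\td(c)/s$ is a positive unit of $R$. Write it as $n^jm$, as in \eqref{eq:Units}. Then
$$g\inv cg = a_s^{n^jm} = b^ja_s^mb^{-j} \qquad\text{and}\qquad g\inv tg = b^l,$$
so $(gb^j)\inv$ conjugates $\psi$ to $\phi_{s,m}$.

\subsection*{Step 2: uniqueness of $(s,m)$.} We allow conjugating elements from $N_n$, for use in the next section.

\begin{lemma}
\label{lem:Unique}
Let $m$ and $m'$ satisfy $(\ast)$. Suppose that $g\in N_n$ has slope $r$ and conjugates $\phi_{s,m}$ to $\phi_{s',m'}$. Then $h(g) = 0$, $m' = m$ and $s' = rs$.
\end{lemma}

\begin{proof}
Since $ga_s^mg\inv = a_{s'}^{m'}$, equation \eqref{eq:Scale} gives $rsm = s'm'$. Also, $g$ conjugates the stabilizer of $v_0$ in $\Gamma_{s,l}$ to the stabilizer of $gv_0$ in $\Gamma_{s',l}$, so \eqref{eq:StandardStab} gives $rs\Z = s'n^{h(g)}\Z$. Hence $m' = \pm n^{h(g)}m$. The sign must be $+$, and the uniqueness in \eqref{eq:Units} gives $h(g) = 0$ and $m' = m$. Then $s' = rs$.
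\end{proof}

If $g\in G_n$, then $r = n^{h(g)} = 1$, and so $(s',m') = (s,m)$. Theorem \ref{thm:Classification} follows. \qed

\section{Automorphisms of $G_n$ and rigidity}
\label{sec:Aut}

\subsection*{Automorphisms of $\Aut(T)$.} We first recover the tree from the compact subgroups of $\Aut(T)$.

\begin{lemma}
\label{lem:Compact}
Every compact subgroup $U\subset\Aut(T)$ lies in a vertex stabilizer. If $U$ contains a vertex stabilizer, then it is one.
\end{lemma}

\begin{proof}
Let $v$ be a vertex. By compactness $h(U) = 0$, and the orbit $Uv$ is a finite set of vertices of equal height. Let $w$ be the highest vertex with $Uv\subset\up(w)$. Then $U\subset K_w$.

Now suppose $K_v\subset U$. To prove $U = K_w$, it suffices to show that each $z\in K_wv$ lies in $Uv$. This is clear if $w = v$. Otherwise $Uv$ meets at least two of the \emph{branches} $\up(w')$, where $w'$ is a child of $w$. Choose $x\in Uv$ outside the branch of $z$, and $y\in Uv$ outside the branch of $x$. Some automorphism of $T$ fixes the branch of $x$ pointwise and takes $y$ to $z$. It lies in $K_x\subset U$, so $z\in Uv$.
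\end{proof}

\begin{lemma}
\label{lem:AutAut}
Every topological automorphism $\alpha$ of $\Aut(T)$ is conjugation by a unique $g \in \Aut(T)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Compact}, $\alpha\inv(K_{v_0})$ lies in some $K_w$, and then $\alpha(K_w)\supset K_{v_0}$ is a vertex stabilizer. The vertex stabilizers form one conjugacy class, so $\alpha$ permutes them.

The vertices fixed by $K_v$ are those on the descending ray from $v$, together with their siblings when $n = 2$. Put $L_v = K_v$ if $n\geq 3$. If $n = 2$, the two children of $v$ have the same stabilizer, and we call it $L_v$. In both cases the groups $L_v$ run through all vertex stabilizers, and
$$kL_vk\inv = L_{kv} \quad (k \in \Aut(T)), \qquad\qquad L_v\subset L_w \iff v\in\up(w).$$
So the equation $\alpha(L_v) = L_{gv}$ defines an element $g\in\Aut(T)$, and no other element can induce $\alpha$. Applying $\alpha$ to $kL_vk\inv = L_{kv}$ gives $L_{\alpha(k)gv} = L_{gkv}$ for all $v$. Hence $\alpha(k) = gkg\inv$.
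\end{proof}

\subsection*{The proofs of Theorem \ref{thm:Automorphism} and Corollary \ref{cor:Rigidity}.} Write $G_n = \R\rtimes\Aut(T)$. Here $\R$ is the group of translations acting trivially on $T$, and $\Aut(T)$ is identified with the stabilizer of $0\in\R$.

\begin{proof}[Proof of Theorem \ref{thm:Automorphism}]
The homomorphism $N_n\to\R^\ast$ given by $(x\mapsto rx+p,\ g)\mapsto rn^{-h(g)}$ has kernel $G_n$ and a continuous section. So $G_n$ is normal and $N_n/G_n\cong\R^\ast$. It remains to prove that $N_n\to\Aut(G_n)$ is an isomorphism.

Let $\rho\in\Aut(G_n)$. It acts on the identity component $\R$ by a scalar $r$. By Lemma \ref{lem:AutAut}, it acts on the quotient $\Aut(T)$ as conjugation by a unique $g$. In particular $h(\rho(b)) = 1$, so $\rho(b)$ has a unique fixed point $p\in\R$. Exactly one element of $N_n$ induces an automorphism with the same data $(r,g,p)$, namely $(x\mapsto rx+p,\ g)$. For bijectivity, it therefore suffices to show that $\rho$ is trivial when $(r,g,p) = (1,1,0)$.

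In that case $\rho$ fixes $b$ and every element of $\R$. The group $\rho(K_{v_0})\subset\R\times K_{v_0}$ is compact, so it projects trivially to $\R$. Hence $\rho$ fixes every element of $K_{v_0}$. By (A), every elliptic element of $\Aut(T)$ lies in some $b^kK_{v_0}b^{-k}$. Thus $\R$, $K_{v_0}$ and $b$ generate $G_n$, and $\rho$ is trivial.

Finally, $\Aut(G_n)$ carries its usual topology, that of uniform convergence of $\rho$ and $\rho\inv$ on compact sets. The map $N_n\to\Aut(G_n)$ is continuous. Conversely, if $\rho$ tends to the identity, then $r\to 1$ and $p\to 0$. Moreover, for each $v$, the maps $\rho^{\pm1}$ eventually carry the compact set $L_v$ into the open set $\R\times L_v$, which forces $gv = v$. So the inverse map is continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Rigidity}]
The element $(x\mapsto x/s,\ \mathrm{id})\in N_n$ conjugates $a_s$ to $a$ and commutes with $b$. This proves part 1. Part 2 follows from Theorem \ref{thm:Automorphism} and Lemma \ref{lem:Unique}. For part 3, Theorem \ref{thm:Structure} and the same element show that every lattice lies in the $\Aut(G_n)$-orbit of some $\Gamma_{1,l}$. The isomorphism type determines $l$, because $\BS(1,n^l)$ has abelianization $\Z\times\Z/(n^l-1)\Z$.
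\end{proof}

\end{document}
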